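\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
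\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslim}{ess\,lim}

\begin{document}

\title{\Large On incompressible Oldroyd-B fluids without stress-diffusion and with temperature-dependent relaxation: large-data weak solutions in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global-in-time weak solutions, for data of arbitrary size, to the equations of an incompressible Oldroyd-B fluid undergoing adiabatic heating. The fluid fills a bounded Lipschitz domain in $\R^3$ and adheres to its boundary. The elastic stress is a full tensor, its equation contains the upper-convected derivative and is linear in the stress, and there is no stress-diffusion. The viscosity depends on the temperature, and the relaxation rate grows at least linearly with the temperature, as it does in the Rouse--Zimm law. Heat conduction is neglected. The solutions involve no defect measure, they satisfy the entropy equality and the energy inequality, and they coincide with a classical solution as long as one exists. The proof has two main ingredients. First, the heat released in a fluid particle limits its extension and makes the stress square-integrable. Second, almost no particle is affected by anomalous dissipation of kinetic energy, so that compactness can be proved by a relative energy argument along individual trajectories.
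\end{abstract}

\noindent\textbf{Keywords:} Oldroyd-B fluid, temperature-dependent material moduli, weak solution, global-in-time existence, weak--strong uniqueness

\section{Introduction}

We establish a large-data existence theory in three space dimensions for an Oldroyd-B fluid \emph{without stress-diffusion}, whose viscosity and relaxation time respond to the heat generated by the flow. The system under study is\footnote{The notation is explained in Section~\ref{s2}. The dot is the material derivative.}
\begin{subequations}\label{sys}
\begin{align}
\Div\vv&=0,\label{sys1}\\
\dot\vv&=-\nabla p+\Div\big(2\nu(\theta)\D(\vv)+\mu(\B-\I)+\F\big),\label{sys2}\\
\dot\B-(\nabla\vv)\B-\B(\nabla\vv)^{\rm T}&=-\delta(\theta)(\B-\I),\label{sys3}\\
\dot\theta&=2\nu(\theta)|\D(\vv)|^2+\frac{\mu}{2}\,\delta(\theta)\big(\tr\B+\tr\B^{-1}-6\big).\label{sys4}
\end{align}
\end{subequations}
Equations \eqref{sys1}--\eqref{sys3} are those of Oldroyd~\cite{Ol}, and \eqref{sys4} is the temperature equation that thermodynamics associates with them when heat conduction is neglected; see~\cite{Hr}. System \eqref{sys} is the tensorial system (1.2) of Bul\'\i\v{c}ek, M\'alek, Pr\r{u}\v{s}a and S\"uli~\cite{BMPS}, with temperature-dependent viscosity and relaxation and with both of its diffusion terms removed. Our one structural hypothesis is
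\begin{equation}\label{zimm}
\delta(\theta)\ge\delta_*\theta\qquad\text{for some }\delta_*>0 .
\end{equation}
In the molecular theories of dilute solutions the relaxation time $1/\delta$ is proportional to $\nu(\theta)/\theta$, see~\cite{BCAH,DE}, so that \eqref{zimm} holds for bounded viscosities.

The large-data problem for Oldroyd-B fluids is notoriously difficult. The energy bounds $\B$ only in $L^1$, which neither excludes concentrations of the stress nor gives a meaning to the product $(\nabla\vv)\B$. The known existence theorems therefore change \eqref{sys3}. Lions and Masmoudi~\cite{LM} use the corotational derivative. The Giesekus, Phan-Thien--Tanner and FENE-P models, whose relaxation terms are superlinear in $\B$, were studied by Masmoudi~\cite{Ma}, and complete proofs for the Giesekus model are given in~\cite{BLLM,BLM}. With stress-diffusion added, the planar problem is solved in~\cite{BB,CK}. For the related Hookean dumbbell model, generalised solutions with a defect measure in the momentum equation are constructed in~\cite{DS}.

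The analysis of coupled thermo-mechanical processes began with~\cite{BMPS}, where stress-diffusion is present and $\B$ is a multiple of the identity. Bathory, Bul\'\i\v{c}ek and M\'alek~\cite{BBM} admit a full tensor, but they keep the stress-diffusion and require relaxation that grows faster than quadratically. Bul\'\i\v{c}ek, Los and Wo\'znicki~\cite{BLW} remove the stress-diffusion for heat-conducting Giesekus fluids in three dimensions, and they point out that no large-data global result is available for the Oldroyd-B model. In all of these works the temperature is an additional complication, and the control of $\B$ comes from the isothermal part of the model.

Here the control of $\B$ comes from the temperature. We prove that \eqref{sys} has a global weak solution for large data (Theorem~\ref{T1}) and that weak--strong uniqueness holds (Theorem~\ref{T2}). We know of no earlier published large-data existence theorem in which the conformation tensor obeys \eqref{sys3}, with the upper-convected derivative, linear relaxation and no diffusion. We stress that our proof uses both \eqref{zimm} and the absence of heat conduction. It does not settle the isothermal problem, and it does not contain the results of~\cite{BBM,BLW}.

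The a~priori estimate rests on a simple mechanism. A particle can be stretched substantially only if $|\D(\vv)|$ is at least comparable with $\delta(\theta)\gtrsim\theta$. By \eqref{sys4}, its temperature then grows at a relative rate comparable with that of $\B$. Thus $|\B|$ cannot outgrow $\theta$ for long, and the energy bound on $\int\delta(\theta)|\B|$ turns into a bound on $\int|\B|^2$.

The price is that we need strong convergence of a temperature which is not smoothed in any way and whose source is merely bounded in $L^1$. A three-dimensional flow might dissipate kinetic energy anomalously, in the sense of Duchon and Robert~\cite{DR}, and the resulting heat could alter $\nu(\theta)$ and $\delta(\theta)$ in an uncontrolled manner. We show that the corresponding defect measure is not felt along almost every trajectory (Lemma~\ref{L:m}). This is related in spirit to the theorem of Robinson and Sadowski~\cite{RS} that almost all trajectories avoid the singular set of a suitable weak solution, but no partial regularity is available here and none is used. We then compare, for each particle separately, the Young measure of the approximations with the solution of an ordinary differential equation. The comparison is a particle-wise form of the relative energy method~\cite{Da,BDS}, and it takes the place of the propagation of defect measures in~\cite{LM,Ma}. We also use the flows of DiPerna and Lions~\cite{DL} and a local pressure decomposition in the manner of Wolf~\cite{Wo}.

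Section~\ref{s2} describes the model and proves the estimate just explained. The theorems are stated in Section~\ref{s3}. Section~\ref{s4} introduces the approximation and the relative energy, and Sections~\ref{s5} and~\ref{s6} contain the proofs.

\section{Governing equations and thermodynamic background}\label{s2}

\subsection{Governing equations}

The unknowns are the velocity $\vv$, the pressure $p$, the temperature $\theta$ and the symmetric positive definite conformation tensor $\B$. The density and the specific heat are normalised to one, the shear modulus $\mu>0$ is constant, and the body force is written as $\Div\F$. We put $\dot g=\partial_tg+\vv\cdot\nabla g$, $(\nabla\vv)_{ij}=\partial_jv_i$ and $\D(\vv)=\sym\nabla\vv$.

The Helmholtz free energy is $-\theta(\ln\theta-1)+\psi(\B)$, where
\[
\psi(\B):=\frac\mu2\big(\tr\B-3-\ln\det\B\big)\ge0 .
\]
Hence the entropy is $\ln\theta$ and the internal energy is $e=\theta+\psi(\B)$. Since $x-1-\ln x\ge x/2-\ln2$, we have $|\B|\le C(1+\psi(\B))$.

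It is convenient to combine $\theta$ and $\B$ into one variable $Z=(\theta,\B)$. For a fixed $\theta_*>0$ it takes values in
\[
\PP:=[\theta_*,\infty)\times\{\B\in\R^{3\times3}:\ \B=\B^{\rm T}>0\}.
\]
The sublevel sets of $e$ are compact subsets of $\PP$. For $Z\in\PP$ and $\LL\in\R^{3\times3}$ we define
\begin{align*}
\xi(Z)&:=\tfrac\mu2\,\delta(\theta)\big(\tr\B+\tr\B^{-1}-6\big),\\
\Sb(Z,\LL)&:=2\nu(\theta)\sym\LL+\mu(\B-\I),\\
R(Z,\LL)&:=\Big(2\nu(\theta)|\sym\LL|^2+\xi(Z),\ \LL\B+\B\LL^{\rm T}-\delta(\theta)(\B-\I)\Big).
\end{align*}
Then \eqref{sys3}--\eqref{sys4} read $\dot Z=R(Z,\nabla\vv)$. From $\partial_\B\psi=\frac\mu2(\I-\B^{-1})$ we obtain
\begin{equation}\label{thermo}
\partial_Z\psi\cdot R(Z,\LL)=\mu(\B-\I):\LL-\xi(Z),\qquad \partial_Ze\cdot R(Z,\LL)=\Sb(Z,\LL):\LL .
\end{equation}
The second identity is the balance of internal energy. The inequality $1/x-1\ge-\ln x$ gives
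\begin{equation}\label{xipsi}
\xi(Z)\ge\delta(\theta)\psi(\B)\ge0,
\end{equation}
so the entropy production $(2\nu(\theta)|\D(\vv)|^2+\xi)/\theta$ is nonnegative.

\subsection{Initial and boundary conditions}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $T>0$, and put $Q=(0,T)\times\Omega$. We prescribe
\begin{equation}\label{ibc}
\vv=\mathbf0\ \text{ on }(0,T)\times\partial\Omega,\qquad \vv(0)=\vv_0,\quad Z(0)=Z_0=(\theta_0,\B_0)\ \text{ in }\Omega .
\end{equation}
No boundary condition is needed for $Z$.

\subsection{Assumptions on the material functions}

The functions $\nu$ and $\delta$ are locally Lipschitz on $(0,\infty)$, and there are positive constants $\nu_*,\nu^*,\delta_*$ such that the following conditions hold.
\begin{itemize}
\item[\textbf{(A1)}] $\nu_*\le\nu(\theta)\le\nu^*$ for all $\theta\ge\theta_*$.
\item[\textbf{(A2)}] $\delta(\theta)\ge\delta_*\theta$ for all $\theta\ge\theta_*$.
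\end{itemize}
No monotonicity, no upper bound on $\delta$ and no relation between the constants is required. An Arrhenius viscosity $\nu=\nu_0\exp(E/\theta)$ combined with $\delta=\delta_0\theta/\nu(\theta)$ is admissible, and so is an exponentially growing $\delta$. The function $\delta$ may be constant on any bounded range of temperatures.

The next lemma describes the evolution of a single particle. Assumption \textbf{(A2)} enters the paper only through the estimate \eqref{hest}. We write
\[
h(Z):=(1+\psi(\B))\ln\Big(1+\frac{1+\psi(\B)}{\theta}\Big)\ge0 .
\]

\begin{Lemma}\label{L:ode}
For $Z_0\in\PP$ and $\LL\in L^2(0,T)^{3\times3}$, the problem $Z'=R(Z,\LL)$, $Z(0)=Z_0$, has a unique solution $Z\in W^{1,1}(0,T;\PP)$. If $e(Z_0)$ and $\|\LL\|_{L^2}$ are bounded by a given number, then $Z$ stays in a fixed compact subset of $\PP$ and depends Lipschitz continuously on $(Z_0,\LL)$ in the uniform norm. Moreover,
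\begin{align}
\frac{\dd}{\dd t}h(Z)+\frac{\delta_*}{4}(1+\psi(\B))^2&\le C(1+|\LL|^2)+\xi(Z),\label{hest}\\
\int_0^T\delta(\theta)|\B-\I|\dd t&\le|\B_0-\I|+2\int_0^T|\LL||\B|\dd t,\label{relax}
\end{align}
where $C$ depends only on $\mu$, $\nu_*$ and $\delta_*$.
\end{Lemma}

\begin{proof}
For $Z,Y$ in a compact subset of $\PP$,
\begin{equation}\label{lip}
|R(Z,\LL)-R(Y,\M)|\le C(1+|\M|^2)|Z-Y|+C(1+|\LL|+|\M|)|\LL-\M| .
\end{equation}
This gives local existence and uniqueness. The temperature is nondecreasing, and \eqref{thermo} implies $e'\le C|\LL|^2+C(1+e)|\LL|$. Hence $Z$ stays in a sublevel set of $e$, and the first two assertions follow from Gronwall's lemma. Inequality \eqref{relax} is the integral of $|\B-\I|'\le2|\LL||\B|-\delta(\theta)|\B-\I|$.

To prove \eqref{hest}, put $\D=\sym\LL$, $b=1+\psi(\B)$ and $s=b/\theta$. Then
\[
\frac{\dd}{\dd t}h(Z)=\beta(s)\,b'-\gamma(s)\,\theta',\qquad \beta(s):=\ln(1+s)+\frac{s}{1+s},\qquad\gamma(s):=\frac{s^2}{1+s}.
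\]
By \eqref{thermo}, $b'\le Cb|\D|$. Since $\beta$ grows logarithmically and $\gamma$ linearly,
\[
\beta(s)\,b'\le\frac{\delta_*}{4}b^2+C\beta(s)^2|\D|^2\le\frac{\delta_*}{4}b^2+2\nu_*\gamma(s)|\D|^2+C|\D|^2 .
\]
On the other hand, $\gamma(s)\theta'\ge2\nu_*\gamma(s)|\D|^2+\gamma(s)\xi$. As $1+\gamma(s)\ge s$, it follows from \eqref{xipsi} and \textbf{(A2)} that
\[
(1+\gamma(s))\,\xi\ge\delta_*s\theta\psi=\delta_*b(b-1)\ge\frac{\delta_*}{2}(b^2-1).
\]
Combining these inequalities we obtain \eqref{hest}.
\end{proof}

\section{Function spaces and the main results}\label{s3}

\subsection{Notation}

The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\Omega)$. Let $\mathcal V$ be the set of solenoidal fields in $\mathcal C_c^\infty(\Omega)^3$. Its closures in $L^2$ and in $W^{k,2}$ are denoted by $L^2_{0,\Div}$ and $W^{k,2}_{0,\Div}$. Velocities are extended by zero outside $\Omega$. The subscript ``loc'' refers to the space variable only, and $\mathcal C_w$ denotes weak continuity in time.

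Every $\vv\in L^2(0,T;W^{1,2}_{0,\Div})$ has a flow $X$ in the sense of DiPerna and Lions~\cite{DL}. For almost every $a$, the curve $X(\cdot,a)$ is absolutely continuous and satisfies $\partial_tX=\vv(t,X)$ and $X(0,a)=a$. For every $t$, the map $X(t,\cdot)$ preserves the Lebesgue measure.

Let $d(x)=\operatorname{dist}(x,\R^3\setminus\Omega)$. By Hardy's inequality $|\vv|/d\in L^2(Q)$, so this function, extended by zero, is integrable along almost every trajectory. Since $|\partial_td(X)|\le|\vv(t,X)|$, Gronwall's lemma shows that $\Omega$ and its complement are invariant up to null sets, and that the sets
\[
A_k:=\{a\in\Omega:\ d(X(t,a))\ge1/k\text{ for all }t\in[0,T]\},\qquad k\in\mathbb N,
\]
cover almost all of $\Omega$. We write $g^\sharp(t,a):=g(t,X(t,a))$. The map $g\mapsto g^\sharp$ preserves integrals over $\Omega$ and null sets.

\subsection{Statement of the main theorems}

\begin{Theorem}\label{T1}
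Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $T>0$, and assume \textbf{(A1)} and \textbf{(A2)}. Let $\F\in L^2(Q)^{3\times3}$ and $\vv_0\in L^2_{0,\Div}$, and let $Z_0=(\theta_0,\B_0):\Omega\to\PP$ be measurable with
\begin{equation}\label{data}
\theta_0\in L^1(\Omega),\qquad\psi(\B_0)\ln(2+\psi(\B_0))\in L^1(\Omega).
\end{equation}
Then \eqref{sys}, \eqref{ibc} has a weak solution. By this we mean a pair $(\vv,Z)$, with $Z=(\theta,\B):Q\to\PP$, such that
\begin{align}
\vv&\in L^2(0,T;W^{1,2}_{0,\Div})\cap\mathcal C_w([0,T];L^2_{0,\Div}),\label{FS1}\\
e(Z)&\in L^\infty(0,T;L^1(\Omega)),\qquad\psi(\B),\ |\B|\in L^2(Q),\qquad \xi(Z),\ \delta(\theta)|\B-\I|\in L^1(Q),\label{FS2}
\end{align}
and such that the following relations hold. For all $\vw\in\mathcal C_c^\infty([0,T)\times\Omega)^3$ with $\Div\vw=0$,
\begin{equation}\label{w:v}
\int_Q\vv\cdot\partial_t\vw+\big(\vv\otimes\vv-\Sb(Z,\nabla\vv)-\F\big):\nabla\vw=-\int_\Omega\vv_0\cdot\vw(0).
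\end{equation}
For all $\varphi\in\mathcal C_c^1([0,T)\times\overline\Omega)$,
\begin{align}
\int_Q(\partial_t\varphi+\vv\cdot\nabla\varphi)\B+\varphi\big((\nabla\vv)\B+\B(\nabla\vv)^{\rm T}-\delta(\theta)(\B-\I)\big)&=-\int_\Omega\varphi(0)\B_0,\label{w:B}\\
\int_Q(\partial_t\varphi+\vv\cdot\nabla\varphi)\ln\theta+\varphi\,\frac{2\nu(\theta)|\D(\vv)|^2+\xi(Z)}{\theta}&=-\int_\Omega\varphi(0)\ln\theta_0 .\label{w:eta}
\end{align}
For almost all $t\in(0,T)$,
\begin{equation}\label{w:E}
\int_\Omega\Big(\frac{|\vv|^2}{2}+e(Z)\Big)(t)\le\int_\Omega\Big(\frac{|\vv_0|^2}{2}+e(Z_0)\Big)-\int_0^t(\F,\nabla\vv).
\end{equation}
Furthermore, for almost every $a\in\Omega$ the function $Z^\sharp(\cdot,a)$ solves
\begin{equation}\label{lagr}
\partial_tZ^\sharp=R(Z^\sharp,(\nabla\vv)^\sharp),\qquad Z^\sharp(0,a)=Z_0(a),
\end{equation}
and the initial data are attained strongly:
\begin{equation}\label{attain}
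\esslim_{t\to0_+}\big(\|\vv(t)-\vv_0\|_2+\|\theta(t)-\theta_0\|_1+\|\B(t)-\B_0\|_1\big)=0 .
\end{equation}
\end{Theorem}

Condition \eqref{data} exceeds the requirement of finite energy only by a logarithm. The second theorem shows that \eqref{FS1}--\eqref{w:E} is a meaningful notion of solution.

\begin{Theorem}\label{T2}
Under the assumptions of Theorem~\ref{T1}, let $(\vv,Z)$ and $(\tilde\vv,\tilde Z)$ satisfy \eqref{FS1}--\eqref{w:E} with the same data. If $\tilde\vv\in\mathcal C^1(\overline Q)^3$ and $\tilde Z\in\mathcal C^1(\overline Q;\PP)$, then $(\vv,Z)=(\tilde\vv,\tilde Z)$ almost everywhere in $Q$.
\end{Theorem}

\section{Road-map of the proof of Theorem~\ref{T1}}\label{s4}

\subsection{Approximation}

We do not modify the equations for $\theta$ and $\B$. For $n\in\mathbb N$ we add the term $n^{-1}\Delta^4\vv$ to the left-hand side of \eqref{sys2}, and we replace $Z_0$ by
\[
Z_0^n:=Z_0\ \text{ where }e(Z_0)\le n,\qquad Z_0^n:=(\theta_*,\I)\ \text{ elsewhere}.
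\]
By \eqref{data}, $e(Z_0^n)\to e(Z_0)$ in $L^1(\Omega)$ and $h(Z_0^n)$ is bounded in $L^1(\Omega)$.

Choose $\{\vw_i\}\subset\mathcal V$, orthonormal in $L^2$, with linear hull dense in $W^{4,2}_{0,\Div}$. We look for $\vv^N=\sum_{i\le N}c_i(t)\vw_i$ with $c_i(0)=(\vv_0,\vw_i)$ and
\begin{equation}\label{gal}
(\partial_t\vv^N,\vw_i)+\tfrac1n(\Delta^2\vv^N,\Delta^2\vw_i)+\big(\Sb(Z^N,\nabla\vv^N)+\F-\vv^N\otimes\vv^N,\nabla\vw_i\big)=0
\end{equation}
for $i\le N$. Here $Z^N$ solves $\dot Z^N=R(Z^N,\nabla\vv^N)$ along the flow $X^N$ of $\vv^N$, with initial value $Z_0^n$.

\subsection{A relative energy}

We use the modified stress
\[
\A(Z,\LL):=\Sb(Z,\LL)-\nu_*\LL^{\rm T}.
\]
Since $\Div(\nabla\vv)^{\rm T}=\nabla\Div\vv$, it may replace $\Sb$ in the momentum equation. Its advantage is that it controls the whole velocity gradient pointwise. Indeed,
\[
\A(Z,\LL):\LL=q(\theta,\LL)+\mu(\B-\I):\LL,\qquad q(\theta,\LL):=2\nu(\theta)|\sym\LL|^2-\nu_*\tr\LL^2,
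\]
and $\tr\LL^2=|\sym\LL|^2-|\LL-\sym\LL|^2$ implies
\begin{equation}\label{coer}
q(\theta,\LL)-2\sigma\nu(\theta)|\sym\LL|^2\ge\frac{\nu_*}{2}|\LL|^2\qquad\text{for every }\sigma\le\tfrac14 .
\end{equation}

For integers $j>\theta_*$, the compact convex sets
\[
K_j:=\{Z\in\PP:\ \theta\le j,\ j^{-1}\I\le\B\le j\I\}
\]
exhaust $\PP$. The next lemma provides a distance from $Z\in\PP$ to $Y\in K_j$ that agrees with the elastic energy, up to a constant, for large $Z$.

\begin{Lemma}\label{L:H}
For each $j$ there are a smooth function $H:\PP\times K_j\to[0,\infty)$ and constants $c,C>0$ such that the following holds for all $Z\in\PP$, $Y\in K_j$ and $\LL,\M\in\R^{3\times3}$.
\begin{itemize}
\item[(i)] $H(Z,Y)=0$ if and only if $Z=Y$. Moreover, $|\partial_YH|^2\le CH$, and $H=1+\psi(\B)$ for $Z$ outside a compact set.
\item[(ii)] The function $\Gamma(Z,\LL,Y):=\A(Z,\LL):\LL-\partial_ZH(Z,Y)\cdot R(Z,\LL)$ satisfies
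\[
\tfrac{\nu_*}{4}|\LL|^2-C\le\Gamma\le C(1+|\LL|^2)+\xi(Z),
\]
and it is Lipschitz in $Y$ with constant $C(1+|\LL|^2)$.
\item[(iii)] The function
\[
G:=\partial_ZH\cdot R(Z,\LL)+\partial_YH\cdot R(Y,\M)-\big(\A(Z,\LL)-\A(Y,\M)\big):(\LL-\M)
\]
satisfies $G\le-c|\LL-\M|^2+C(1+|\M|^2)H(Z,Y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\chi(Z)=\chi_1(\theta)\chi_2(\B)$, where $\chi_1,\chi_2$ are smooth cut-off functions with values in $[0,1]$. We require that $\chi$ has compact support in $\PP$ and equals one on a relatively open neighbourhood $O$ of $K_j$. We choose $\chi_2$ first, and then let $\chi_1$ decay so slowly that $|\chi_1'|\chi_2(1+\psi)\le\frac18$. Put
\[
H(Z,Y):=(1-\chi(Z))(1+\psi(\B))+\eps\chi(Z)|Z-Y|^2,
\]
with $\eps>0$ so small that $\partial_\theta H\le\frac14$. Property (i) is immediate. We also note that
\begin{equation}\label{Hfar}
H(Z,Y)\ge c(1+\psi(\B))\qquad\text{for }Z\notin O .
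\end{equation}
This is clear where $\chi\le\frac12$. Elsewhere $\psi$ is bounded and $|Z-Y|\ge\operatorname{dist}(K_j,\PP\setminus O)>0$.

The function $\Phi:=H-\psi$ is constant for $Z$ outside a compact set, and $\partial_\theta\Phi=\partial_\theta H$. By \eqref{thermo},
\[
\Gamma=q(\theta,\LL)-2\partial_\theta H\,\nu(\theta)|\sym\LL|^2+(1-\partial_\theta H)\xi-\partial_\B\Phi:\big(\LL\B+\B\LL^{\rm T}-\delta(\theta)(\B-\I)\big).
\]
The last term is bounded by $C(1+|\LL|)$, so (ii) follows from \eqref{coer}.

To prove (iii), suppose first that $Z\in O$. Then $H=\eps|Z-Y|^2$, and the first two terms of $G$ add up to $2\eps(Z-Y)\cdot(R(Z,\LL)-R(Y,\M))$. Insert $R(Z,\M)$, apply \eqref{lip} to $R(Z,\M)-R(Y,\M)$, and use
\[
|\sym\LL|^2-|\sym\M|^2=|\sym(\LL-\M)|^2+2\sym\M:\sym(\LL-\M).
\]
This shows that the two terms are at most
\[
2\partial_\theta H\,\nu(\theta)|\sym(\LL-\M)|^2+C(1+|\M|)|Z-Y||\LL-\M|+C(1+|\M|^2)|Z-Y|^2 .
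\]
Inserting $\A(Z,\M)$ in the same way, we find
\[
\big(\A(Z,\LL)-\A(Y,\M)\big):(\LL-\M)\ge q(\theta,\LL-\M)-C(1+|\M|)|Z-Y||\LL-\M| .
\]
Now (iii) follows from \eqref{coer} and Young's inequality.

If $Z\notin O$, we write
\begin{equation}\label{Galt}
G=-\Gamma+\A(Z,\LL):\M+\A(Y,\M):(\LL-\M)+\partial_YH\cdot R(Y,\M).
\end{equation}
Since $|\A(Z,\LL)|\le C(|\LL|+1+\psi(\B))$ and $\partial_YH$ is bounded, (ii) gives
\[
G\le-\tfrac{\nu_*}{8}|\LL|^2+C(1+|\M|^2)(1+\psi(\B)).
\]
We conclude by \eqref{Hfar} and $|\LL-\M|^2\le2|\LL|^2+2|\M|^2$.
\end{proof}

\subsection{Limiting procedures}

\subsubsection*{The limit $N\to\infty$}
For fixed $n$ the velocities converge in $L^2(0,T;\mathcal C^1)$, and the stability part of Lemma~\ref{L:ode} suffices.

\subsubsection*{The limit $n\to\infty$}
We first describe the limit of $(Z^n,\nabla\vv^n)$ by a Young measure. The local balance of kinetic energy identifies the limit of the stress power up to a signed measure $m$. We then prove that $m$ does not contribute along almost every trajectory. Finally, we take for $Y$ the solution of \eqref{lagr} and deduce from Lemma~\ref{L:H} and Gronwall's lemma that the Young measure is a Dirac mass.

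\section{Proof of Theorem~\ref{T1}}\label{s5}

The letter $C$ denotes constants that are independent of $N$, $n$ and of the radius $\ell$ introduced below. Subsequences are not relabelled.

\subsection{The limit $N\to\infty$}

After the substitution $x=X^N(t,a)$ in the stress term, \eqref{gal} and the equations for $X^N$ and $Z^N\circ X^N$ form a system of ordinary differential equations in $\R^N\times L^\infty(\Omega)\times L^\infty(\Omega)$. Its right-hand side is locally Lipschitz, apart from a given square-integrable function of time. Hence it has a local solution. Multiplying \eqref{gal} by $c_i$, summing, and using \eqref{thermo}, we get
\begin{equation}\label{En}
\int_\Omega\Big(\frac{|\vv^N|^2}{2}+e(Z^N)\Big)(t)+\frac1n\int_0^t\|\Delta^2\vv^N\|_2^2\le\int_\Omega\Big(\frac{|\vv_0|^2}{2}+e(Z_0^n)\Big)-\int_0^t(\F,\nabla\vv^N).
\end{equation}
The temperature equation gives
\[
\int_\Omega\theta^N(t)=\int_\Omega\theta_0^n+\int_0^t\!\int_\Omega2\nu(\theta^N)|\D(\vv^N)|^2+\xi(Z^N).
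\]
We insert this in \eqref{En} and use $\|\nabla\vv^N\|_2^2=2\|\D(\vv^N)\|_2^2$ and Young's inequality. We then integrate \eqref{hest} over all particles. The result is
\begin{equation}\label{est}
\sup_t\big(\|\vv^N\|_2^2+\|e(Z^N)\|_1\big)+\int_0^T\Big(\|\nabla\vv^N\|_2^2+\frac1n\|\Delta^2\vv^N\|_2^2+\|\xi(Z^N)\|_1+\|\psi(\B^N)\|_2^2\Big)\le C .
\end{equation}
By Lemma~\ref{L:ode}, $Z^N$ stays in a compact subset of $\PP$, so the solution exists on $[0,T]$.

By \eqref{gal} and \eqref{est}, each function $(\vv^N,\vw_i)$ is bounded in $W^{1,2}(0,T)$. Hence, for a subsequence, $\vv^N(t)\rightharpoonup\vv^n(t)$ in $L^2(\Omega)$ for every $t$. The sequence is bounded in $L^2(0,T;W^{4,2}_{0,\Div})$, so by Ehrling's lemma it converges strongly in $L^2(0,T;W^{3,2}_{0,\Div})$, and thus in $L^2(0,T;\mathcal C^1(\R^3))$. It follows that $X^N$ converges uniformly to the flow $X^n$ of $\vv^n$, and that $\nabla\vv^N\circ X^N\to\nabla\vv^n\circ X^n$ in $L^2(0,T;L^\infty(\Omega))$. By Lemma~\ref{L:ode}, $Z^N\circ X^N$ converges uniformly to the solution $Z^n\circ X^n$ of the limiting equation.

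We have thus found $(\vv^n,Z^n)$ that satisfies \eqref{En} and \eqref{est}, solves $\dot Z^n=R(Z^n,\nabla\vv^n)$ along $X^n$ with initial value $Z_0^n$, and fulfils $\vv^n(0)=\vv_0$ and
\begin{equation}\label{momn}
\frac{\dd}{\dd t}(\vv^n,\vw)+\tfrac1n(\Delta^2\vv^n,\Delta^2\vw)+(\A^n-\vv^n\otimes\vv^n,\nabla\vw)=0\qquad\text{for all }\vw\in\mathcal V .
\end{equation}
Here $\A^n:=\A(Z^n,\nabla\vv^n)+\F$.

\subsection{The limit $n\to\infty$: weak limits}

By \eqref{est}, $\A^n$ is bounded in $L^2(Q)$ and $\vv^n$ is bounded in $L^{10/3}(Q)$. Arguing as above with \eqref{momn}, we find $\vv$ as in \eqref{FS1} and a subsequence such that
\begin{equation}\label{conv}
\begin{aligned}
\vv^n&\rightharpoonup\vv&&\text{in }L^2(0,T;W^{1,2}_{0,\Div}),&\qquad\vv^n(t)&\rightharpoonup\vv(t)&&\text{in }L^2(\Omega)\text{ for all }t,\\
\vv^n&\to\vv&&\text{in }L^3(Q),&\A^n&\rightharpoonup\overline\A&&\text{in }L^2(Q).
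\end{aligned}
\end{equation}
We may also assume that there is a finite signed measure $m$ on $\overline Q$ with
\begin{equation}\label{defm}
\A^n:\nabla\vv^n+\tfrac1n|\Delta^2\vv^n|^2\rightharpoonup^*\overline\A:\nabla\vv+m\qquad\text{in the sense of measures on }\overline Q.
\end{equation}
From now on $X$, $A_k$ and the superscript $\sharp$ refer to the flow of $\vv$.

The sequence $(Z^n,\nabla\vv^n)$ is tight in $\PP\times\R^{3\times3}$, because $e(Z^n)+|\nabla\vv^n|^2$ is bounded in $L^1(Q)$. A subsequence therefore generates a Young measure, that is, a measurable family of probability measures $\lambda_{t,x}$ on $\PP\times\R^{3\times3}$; see~\cite{Ba,FL}. For a Carath\'eodory function $g$ we put $\av g=\int g(t,x,Z,\LL)\dd\lambda_{t,x}(Z,\LL)$. We use three standard properties.
\begin{itemize}
\item If $g(\cdot,Z^n,\nabla\vv^n)$ is equi-integrable, it converges to $\av g$ weakly in $L^1(Q)$.
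\item If $g$ is bounded from below, then $\liminf\int_Qg(\cdot,Z^n,\nabla\vv^n)\ge\int_Q\av g$.
\item If almost all $\lambda_{t,x}$ are Dirac masses, the sequence converges in measure.
\end{itemize}
In particular,
\begin{equation}\label{YM}
\av\LL=\nabla\vv,\qquad\av\A+\F=\overline\A,\qquad\av{|\LL|^2+\psi^2+\xi}\in L^1(Q),\qquad\av e\in L^\infty(0,T;L^1(\Omega)).
\end{equation}

\subsection{The local balance of kinetic energy}

We extend $\A^n$ by zero and define, by means of the Riesz transforms in $\R^3$,
\[
\T^n:=\A^n-(\Delta^{-1}\Div\Div\A^n)\I,\qquad\pi^n:=-\Delta^{-1}\Div\Div(\vv^n\otimes\vv^n).
\]
Let $\T$ and $\pi$ be defined in the same way from $\overline\A$ and $\vv$. Then $\T^n\rightharpoonup\T$ in $L^2(Q)$ and $\pi^n\rightharpoonup\pi$ in $L^{5/3}(Q)$. Since $(\nabla\vv)\vv\in L^{5/4}(Q)$, we also have $\nabla\pi\in L^{5/4}(Q)$.

The remaining part of the pressure is harmonic. Consider the distribution in $\Omega$ given by
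\[
\vq^n(t):=\vv^n(t)-\vv_0+\int_0^t\Big(\Div(\vv^n\otimes\vv^n-\T^n)+\nabla\pi^n+\tfrac1n\Delta^4\vv^n\Big).
\]
It is solenoidal by construction, and it vanishes on $\mathcal V$ by \eqref{momn}. Hence it is also curl-free, and so harmonic. It is bounded in $W^{-4,2}(\Omega)$ uniformly in $t$ and $n$, and for every $t$ it converges in the sense of distributions to some $\vq(t)$. By the interior estimates for harmonic functions, $\vq^n$ and all its spatial derivatives are bounded in $L^\infty(0,T;L^\infty_{\rm loc})$ and converge in $L^s(0,T;L^\infty_{\rm loc})$ for every $s<\infty$.

Put $\vu^n:=\vv^n-\vq^n$ and $\vr^n:=-(\nabla\vq^n)\vv^n$, and denote their limits by $\vu$ and $\vr$. Then $\Div\vu^n=0$, $\vu^n(0)=\vv_0$, and
\begin{equation}\label{un}
\partial_t\vu^n+(\nabla\vu^n)\vv^n+\nabla\pi^n+\tfrac1n\Delta^4\vv^n=\Div\T^n+\vr^n\qquad\text{in }Q .
\end{equation}
The limit $\vu$ is solenoidal and belongs to $L^\infty(0,T;L^2_{\rm loc})\cap L^2(0,T;W^{1,2}_{\rm loc})$, and $\vr\in L^2(0,T;L^2_{\rm loc})$. For all $\vw\in\mathcal C_c^\infty([0,T)\times\Omega)^3$, not necessarily solenoidal,
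\begin{equation}\label{umom}
0=\int_\Omega\vv_0\cdot\vw(0)+\int_Q\vu\cdot\big(\partial_t\vw+(\nabla\vw)\vv\big)+\pi\Div\vw-\T:\nabla\vw+\vr\cdot\vw .
\end{equation}

Let $\varphi\in\mathcal C_c^\infty([0,T)\times\Omega)$. For fixed $n$ we have $\vu^n\in L^2(0,T;W^{4,2}_{\rm loc})$ and $\partial_t\vu^n\in L^2(0,T;W^{-4,2})$, so \eqref{un} may be tested with $\varphi\vu^n$. The regularising term yields $n^{-1}\int_Q\varphi|\Delta^2\vv^n|^2$ and a remainder. By interpolation of $W^{3,2}$ between $W^{1,2}$ and $W^{4,2}$, the remainder is at most
\[
\frac Cn\int_0^T\|\vv^n\|_{W^{4,2}}\big(1+\|\vv^n\|_{W^{3,2}}\big)\le Cn^{-1/6}.
\]
The stress term is
\[
\T^n:\nabla(\varphi\vu^n)=\varphi\A^n:\nabla\vv^n-\varphi\T^n:\nabla\vq^n+\T^n:(\vu^n\otimes\nabla\varphi).
\]
Each of the last two terms is the product of a weakly and a strongly convergent sequence. Using \eqref{conv} and \eqref{defm}, we arrive at
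\begin{equation}\label{uen}
\int\varphi\dd m=\int_\Omega\frac{|\vv_0|^2}{2}\varphi(0)+\int_Q\frac{|\vu|^2}{2}(\partial_t\varphi+\vv\cdot\nabla\varphi)+\pi\vu\cdot\nabla\varphi-\T:\nabla(\varphi\vu)+\varphi\,\vr\cdot\vu .
\end{equation}

\subsection{The defect measure along trajectories}

Let $\omega\in\mathcal C_c^\infty(B_1(0))$ be radial and nonnegative, positive on $\overline{B_{1/2}(0)}$, with unit integral. Put $\omega_\ell=\ell^{-3}\omega(\cdot/\ell)$ and $g_\ell=\omega_\ell*g$, the convolution being in space. For $k\in\mathbb N$, $a\in A_k$, $\ell<1/(4k)$ and $\zeta\in\mathcal C_c^1([0,T))$, we use the moving test function
\[
\varphi^a_\ell(t,y):=\zeta(t)\,\omega_\ell(y-X(t,a)),
\]
which satisfies
\begin{equation}\label{phit}
(\partial_t+\vv\cdot\nabla)\varphi_\ell^a=\zeta'\omega_\ell(y-X)+\zeta\,\big(\vv(t,y)-\vv(t,X)\big)\cdot\nabla\omega_\ell(y-X).
\end{equation}
It is only absolutely continuous in time. It is nevertheless admissible in \eqref{uen} and in \eqref{ineq} below, as one sees by approximating $X(\cdot,a)$ in $W^{1,1}(0,T)$ by smooth curves. Indeed, the factors multiplying $\partial_t\varphi$ there lie in $L^\infty(0,T;L^1_{\rm loc})$.

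\begin{Lemma}\label{L:m}
For every $k$ and $\zeta$, the functions $a\mapsto\int\varphi_\ell^a\dd m$ converge to zero in measure on $A_k$ as $\ell\to0_+$.
\end{Lemma}

\begin{proof}
All integrals below involve only points with $d\ge1/(2k)$, and the constants may depend on $k$ and $\zeta$. We repeatedly use that the flow preserves the measure, in the form $\int_{A_k}g^\sharp(t,\cdot)\le\int_{\{d\ge1/k\}}g(t,\cdot)$ for $g\ge0$.

\emph{Step 1: a maximal estimate.} We claim that
\begin{equation}\label{max}
\mathcal N_\ell(a):=\esssup_{t\in(0,T)}\fint_{B_\ell(X(t,a))}|\vu(t,y)|^2\dd y\qquad\text{satisfies}\qquad\int_{A_k}\mathcal N_\ell\dd a\le\frac C\ell .
\end{equation}
Use $\varphi^a_{2\ell}$ in \eqref{uen}, with an arbitrary function of time in place of $\zeta$. This shows that $t\mapsto\frac12(|\vu|^2)_{2\ell}(t,X(t,a))$ has bounded variation and starts from $\frac12(|\vv_0|^2)_{2\ell}(a)$. Its variation is at most
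\begin{align*}
&\int\omega_{2\ell}(y-X)\dd|m|(t,y)+\int_Q\omega_{2\ell}(y-X)\big(|\T||\nabla\vu|+|\vr||\vu|\big)\dd y\dd t\\
&\qquad+\int_Q|\nabla\omega_{2\ell}(y-X)|\Big(|\vu|^2\big(|\vv|+|\vv(t,X)|\big)+|\pi||\vu|+|\T||\vu|\Big)\dd y\dd t .
\end{align*}
We integrate with respect to $a$. The first two terms give at most $C$. The third gives at most $C/\ell$, because $\vu$ and $\vv$ are locally in $L^3$, $\pi\in L^{5/3}(Q)$ and $\T\in L^2(Q)$. Since $\omega_{2\ell}\ge c\ell^{-3}$ on $B_\ell(0)$, \eqref{max} follows.

\emph{Step 2: subtraction of the mean velocity.} Fix $a$ and write $x=X(t,a)$, $\varphi=\varphi_\ell^a$, and
\[
\vc(t):=\vu_\ell(t,x),\qquad\vw(t,y):=\vu(t,y)-\vc(t).
\]
By \eqref{umom}, $\vc$ is absolutely continuous with $\vc(0)=(\vv_0)_\ell(a)$, and $\varphi\vc$ is admissible in \eqref{umom} by the same approximation as above. We subtract the resulting identity from \eqref{uen} and add
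\[
0=\frac{|\vc(0)|^2}{2}\int_\Omega\varphi(0)+\int_Q\frac{|\vc|^2}{2}(\partial_t\varphi+\vv\cdot\nabla\varphi)+\varphi\,\vc\cdot\vc' .
\]
The terms containing $\vc'$ combine to $-\int_Q\varphi\vw\cdot\vc'$, which vanishes because $\int\omega_\ell(y-x)\vw\dd y=\mathbf0$. By \eqref{phit} we obtain
\begin{equation}\label{mrep}
\int\varphi\dd m=\frac12\int_\Omega|\vv_0-\vc(0)|^2\varphi(0)+\int_0^T\zeta'I_0+\zeta\,(I_1+I_2+I_3+I_4)\dd t,
\end{equation}
where $\omega_\ell$ is evaluated at $y-x$ and
\begin{gather*}
I_0=\frac12\int\omega_\ell|\vw|^2\dd y,\qquad I_1=\int\omega_\ell\,\vr\cdot\vw\dd y,\qquad I_2=-\int\T:\nabla(\omega_\ell\vw)\dd y,\\
I_3=\frac12\int|\vw|^2\big(\vv(t,y)-\vv(t,x)\big)\cdot\nabla\omega_\ell\dd y,\qquad I_4=\int\pi\,\vw\cdot\nabla\omega_\ell\dd y .
\end{gather*}

\emph{Step 3: estimates.} With all averages taken over $B_\ell(x)$, set
\[
g^2:=\fint\big(|\nabla\vu|^2+|\nabla\vv|^2\big)+\ell^{-2}|\vv-\vv_\ell|^2(t,x),\qquad P:=\fint|\nabla\pi|^{5/4}.
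\]
As functions of $(t,a)$, both $g^2$ and $P$ are bounded in $L^1((0,T)\times A_k)$, uniformly in $\ell$. The Sobolev--Poincar\'e inequality and the definition of $\mathcal N_\ell$ give
\begin{equation}\label{SP}
\Big(\fint|\vw|^6+|\vv-\vv(t,x)|^6\Big)^{1/6}\le C\ell g,\qquad\fint|\vw|^2\le C\mathcal N_\ell(a).
\end{equation}

The first term on the right of \eqref{mrep} tends to zero in $L^1(A_k)$, by the continuity of translations in $L^2$. In $I_2$ we may subtract the constant $\T(t,x)$ from $\T$. Hence
\[
|I_0|\le C\ell^2g^2,\qquad|I_1|\le C\ell g\Big(\fint|\vr|^2\Big)^{1/2},\qquad|I_2|\le Cg\Big(\fint|\T-\T(t,x)|^2\Big)^{1/2},
\]
and these three terms tend to zero in $L^1((0,T)\times A_k)$.

For the cubic term, H\"older's inequality with exponents $2,4,4$ and \eqref{SP} give $|I_3|\le C\ell\,\mathcal N_\ell^{1/2}g^2$. In $I_4$ we may subtract the mean value of $\pi$, because $\Div\vw=0$. The embedding $W^{1,5/4}\hookrightarrow L^2$ and both inequalities in \eqref{SP} then yield
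\[
|I_4|\le CP^{4/5}\Big(\fint|\vw|^2\Big)^{1/2}\le CP^{4/5}(\ell g)^{2/5}\mathcal N_\ell^{3/10}.
\]
Consequently,
\[
\int_0^T|I_3|+|I_4|\dd t\le C\Big(\ell^{1/2}(\ell\mathcal N_\ell)^{1/2}+\ell^{1/10}(\ell\mathcal N_\ell)^{3/10}\Big)\int_0^T(g^2+P)\dd t .
\]
By \eqref{max}, the factor in parentheses tends to zero in measure. The last integral is bounded in $L^1(A_k)$. Their product therefore tends to zero in measure.
\end{proof}

\begin{Lemma}\label{L:tr}
Let $U\in L^2(Q)\cap L^\infty(0,T;L^1(\Omega))$, $U_0\in L^1(\Omega)$ and $f\in L^1(Q)$. Suppose that
\begin{equation}\label{ineq}
-\int_QU(\partial_t\varphi+\vv\cdot\nabla\varphi)-\int_\Omega U_0\varphi(0)\le\int_Qf\varphi+\int\varphi\dd m
\end{equation}
for all nonnegative $\varphi\in\mathcal C_c^\infty([0,T)\times\Omega)$. Then, for almost all $a\in\Omega$,
\begin{equation}\label{trans}
U^\sharp(t,a)\le U_0(a)+\int_0^tf^\sharp(s,a)\dd s\qquad\text{for almost all }t\in(0,T).
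\end{equation}
If $m$ is replaced by zero, the same holds for an arbitrary $\vv\in L^2(0,T;W^{1,2}_{0,\Div})$.
\end{Lemma}

\begin{proof}
Let $\zeta\ge0$ and take $\varphi=\varphi_\ell^a$. By \eqref{phit},
\[
-\int_0^T\zeta'(U_\ell)^\sharp\dd t-\zeta(0)(U_0)_\ell(a)\le\int_0^T\zeta\,(f_\ell+\rho_\ell)^\sharp\dd t+\int\varphi_\ell^a\dd m,
\]
where
\[
\rho_\ell(t,x)=\int\big(U(t,y)-U(t,x)\big)\big(\vv(t,y)-\vv(t,x)\big)\cdot\nabla\omega_\ell(y-x)\dd y .
\]
We were allowed to subtract $U(t,x)$ here because $\Div\vv=0$. By the Cauchy--Schwarz inequality,
\[
\|\rho_\ell\|_{L^1(Q)}\le C\|\nabla\vv\|_{L^2(Q)}\sup_{|z|\le\ell}\|U(\cdot,\cdot+z)-U\|_{L^2(Q)}\to0,
\]
with $U$ extended by zero. Thus all terms except the last converge in $L^1(A_k)$, and the last tends to zero in measure by Lemma~\ref{L:m}. For almost all $a\in A_k$ we obtain
\[
-\int_0^T\zeta'U^\sharp\dd t-\zeta(0)U_0(a)\le\int_0^T\zeta f^\sharp\dd t .
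\]
Letting $k$ vary, and letting $\zeta$ run through a countable dense set, we get \eqref{trans} at the Lebesgue points of $U^\sharp(\cdot,a)$.
\end{proof}

\subsection{Strong convergence}

Fix $j$, let $H$ be as in Lemma~\ref{L:H}, and let $Y\in W^{1,1}(0,T;K_j)$ be a function of time alone. Along the flow $X^n$, the derivative of $H(Z^n,Y)$ is
\[
(\A^n-\F):\nabla\vv^n-\Gamma(Z^n,\nabla\vv^n,Y)+\partial_YH(Z^n,Y)\cdot Y' .
\]
We multiply this by $\varphi(t,X^n)$, where $0\le\varphi\in\mathcal C_c^\infty([0,T)\times\Omega)$, integrate, and let $n\to\infty$. The terms are treated as follows.
\begin{itemize}
\item The sequence $H(Z^n,Y)$ is bounded in $L^2(Q)$, so it converges weakly to $\av{H(\cdot,Y)}$, while $\vv^n$ converges strongly.
\item By \eqref{defm} and \eqref{YM}, $\limsup\int_Q\varphi(\A^n-\F):\nabla\vv^n\le\int_Q\varphi\av\A:\nabla\vv+\int\varphi\dd m$.
\item The function $\Gamma$ is bounded from below, so $\liminf\int_Q\varphi\Gamma(Z^n,\nabla\vv^n,Y)\ge\int_Q\varphi\av\Gamma$.
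\item The last term is bounded by $C|Y'|$ and is therefore equi-integrable.
\end{itemize}
We obtain \eqref{ineq} with
\[
U=\av{H(\cdot,Y)},\qquad U_0=H(Z_0,Y(0)),\qquad f=\av\A:\nabla\vv-\av\Gamma+\av{\partial_YH}\cdot Y' .
\]
The integrability required in Lemma~\ref{L:tr} follows from \eqref{YM} and Lemma~\ref{L:H}(ii).

Write $\M:=(\nabla\vv)^\sharp(\cdot,a)$, and let $\av\cdot_a$ denote integration with respect to $\lambda_{t,X(t,a)}$. By Lemma~\ref{L:tr}, for almost all $a$ and almost all $t$,
\begin{equation}\label{part}
\av{H(\cdot,Y(t))}_a\le H(Z_0(a),Y(0))+\int_0^t\av\A_a:\M-\av{\Gamma(\cdot,\cdot,Y)}_a+\av{\partial_YH(\cdot,Y)}_a\cdot Y'\dd s .
\end{equation}
So far the exceptional sets depend on $j$ and $Y$. We apply \eqref{part} for all $j$ and for all $Y$ in a countable dense subset of $W^{1,1}(0,T;K_j)$. For almost all $a$ we have $\av{|\LL|^2+\psi^2+\xi}_a\in L^1(0,T)$. By Lemma~\ref{L:H}(i) and (ii), both sides of \eqref{part} are then continuous with respect to $Y$ in $W^{1,1}$. Hence, for almost every $a$, inequality \eqref{part} holds for \emph{all} $j$ and \emph{all} $Y\in W^{1,1}(0,T;K_j)$, at almost all times.

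Fix such an $a$, for which also $\av\LL_a=\M\in L^2(0,T)$. Let $Y=Y_a$ be the solution of
\[
Y'=R(Y,\M),\qquad Y(0)=Z_0(a),
\]
given by Lemma~\ref{L:ode}, and choose $j$ so that $K_j$ contains its range. The first term on the right of \eqref{part} vanishes. Since $\av{\A(Y,\M):(\LL-\M)}_a=0$, formula \eqref{Galt} shows that the integrand in \eqref{part} is $\av G_a$. The function $u(t):=\av{H(\cdot,Y(t))}_a$ is nonnegative, and it is bounded by \eqref{part}. Lemma~\ref{L:H}(iii) now gives
\[
u(t)+c\int_0^t\av{|\LL-\M|^2}_a\dd s\le C\int_0^t(1+|\M|^2)\,u\dd s .
\]
The constants depend on $a$ through $j$, which is harmless. By Gronwall's lemma both terms on the left vanish. Thus $\lambda_{t,X(t,a)}$ is the Dirac mass at $(Y_a(t),\M(t))$ for almost all $t$.

Since the flow preserves the measure, almost all $\lambda_{t,x}$ are Dirac masses. So there is a function $Z:Q\to\PP$ such that, for a subsequence,
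\begin{equation}\label{ae}
Z^n\to Z\quad\text{and}\quad\nabla\vv^n\to\nabla\vv\quad\text{almost everywhere in }Q,
\end{equation}
and $Z^\sharp(\cdot,a)=Y_a$. This proves \eqref{lagr}.

\subsection{Limit passage in the equations and the initial conditions}

By \eqref{YM} and \eqref{ae}, $\overline\A=\A(Z,\nabla\vv)+\F$. Hence \eqref{w:v} is the limit of \eqref{momn}. The energy inequality \eqref{w:E} follows from \eqref{En} and Fatou's lemma. The properties \eqref{FS2} follow from \eqref{YM} and from \eqref{relax}, integrated over all particles. In particular $R(Z,\nabla\vv)\in L^1(Q)$.

By \eqref{lagr}, $\B^\sharp$ and $\ln\theta^\sharp$ are absolutely continuous in time for almost every $a$. We multiply their derivatives by $\varphi^\sharp$, integrate by parts in time, and integrate over $a$. All the integrals converge because $\B$, $\ln\theta$ and $\vv$ belong to $L^2(Q)$. This gives \eqref{w:B} and \eqref{w:eta}.

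It remains to prove \eqref{attain}. As $t\to0_+$, we have $Z^\sharp(t)\to Z_0$ in $L^1(\Omega)$. Also $Z_0\circ X(t,\cdot)\to Z_0$ in $L^1(\Omega)$, since the measure-preserving maps $X(t,\cdot)$ converge to the identity almost everywhere. Therefore
\[
\|Z(t)-Z_0\|_1=\|Z^\sharp(t)-Z_0\circ X(t,\cdot)\|_1\to0 .
\]
By \eqref{lagr} and \eqref{thermo}, $\int_\Omega e(Z(t))-\int_\Omega e(Z_0)=\int_0^t(\Sb(Z,\nabla\vv),\nabla\vv)$. Thus \eqref{w:E} is equivalent to
\begin{equation}\label{kin}
\frac12\|\vv(t)\|_2^2+\int_0^t\big(\Sb(Z,\nabla\vv)+\F,\nabla\vv\big)\le\frac12\|\vv_0\|_2^2 .
\end{equation}
Together with the weak continuity of $\vv$, this gives $\vv(t)\to\vv_0$ in $L^2(\Omega)$. Theorem~\ref{T1} is proved.\qed

\section{Proof of Theorem~\ref{T2}}\label{s6}

We apply Lemma~\ref{L:tr}, with $m=0$, to $\pm\ln\theta$ and to the entries of $\pm\B$. It shows that \eqref{w:B} and \eqref{w:eta} imply \eqref{lagr}. Consequently \eqref{kin} holds as well.

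Put $\vw=\vv-\tilde\vv$. We test the momentum equation for $\vv$ with $\tilde\vv$, and the one for $\tilde\vv$ with $\vw$; both choices are admissible because $\tilde\vv\in\mathcal C^1(\overline Q)^3$. Combining the results with \eqref{kin}, as in Serrin's argument~\cite{Se}, we get for almost all $t$
\begin{equation}\label{ws}
\frac12\|\vw(t)\|_2^2+\int_0^t\big(\A(Z,\nabla\vv)-\A(\tilde Z,\nabla\tilde\vv),\nabla\vw\big)\le\int_0^t\|\nabla\tilde\vv\|_\infty\|\vw\|_2^2 .
\end{equation}
We have written $\A$ in place of $\Sb$, which is allowed since $\int_\Omega\tr\big((\nabla\vw)^2\big)=0$.

Choose $j$ such that $K_j$ contains the range of $\tilde Z$. Along almost every trajectory of $\vv$, the derivative of $H(Z,\tilde Z)$ equals
\[
\partial_ZH\cdot R(Z,\nabla\vv)+\partial_YH\cdot\big(R(\tilde Z,\nabla\tilde\vv)+\vw\cdot\nabla\tilde Z\big).
\]
This function is integrable over $Q$ by Lemma~\ref{L:H}(ii) and \eqref{FS2}. We integrate it and add \eqref{ws}. Using Lemma~\ref{L:H}(i) and (iii) with $Y=\tilde Z$, $\LL=\nabla\vv$ and $\M=\nabla\tilde\vv$, we find
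\[
\int_\Omega\Big(\frac{|\vw|^2}{2}+H(Z,\tilde Z)\Big)(t)\le C\int_0^t\!\int_\Omega\Big(\frac{|\vw|^2}{2}+H(Z,\tilde Z)\Big).
\]
Gronwall's lemma gives $\vw=\mathbf0$ and $Z=\tilde Z$.\qed

\section{Conclusions}

Large-data theories for viscoelastic rate-type fluids have so far relied on stress-diffusion, on nonlinear relaxation, or on a change of the objective derivative. We have shown that in adiabatic flows the dependence of the relaxation time on the temperature can take their place. Under the Rouse--Zimm law the three-dimensional Oldroyd-B system has global weak solutions with square-integrable stress, and these agree with classical solutions while the latter exist.

Three questions remain outside the present argument. With heat conduction a particle no longer retains the heat it produces, and \eqref{hest} is lost. For a bounded relaxation rate, and in particular for isothermal flows, we have no square-integrability of the stress. Finally, we have kept the shear modulus constant. For entropic elasticity it is proportional to $\theta$, and the temperature is then no longer monotone along trajectories.

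\end{document}
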